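\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.}\par\smallskip}
\newcommand{\step}[1]{\smallskip[Step #1] \ }
\newcommand{\qed}{\hfill$\blacksquare$\par}

\begin{document}

\noindent
{\Large\bf Traveling waves for a nonlocal bistable equation:\\[0.2em]
a short direct proof}

\vspace*{1.5em}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} \
Yagisita proved that the bistable equation
\[u_t=\mu*u-u+f(u)\]
has a monotone traveling front for every Borel probability measure $\mu$
on $\R$, provided that $f$ is $C^1$ and $f'(\alpha)>0$ at its intermediate
zero $\alpha$. We give a short proof that uses only Helly's selection
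theorem, dominated convergence and Fubini's theorem. The main difficulty
is to keep the front from splitting at the level $\alpha$. We settle it
by convolving the equation of each of the two pieces with the derivative
of the other, which cancels the nonlocal terms. The proof applies to
locally Lipschitz $f$ and does not need the condition $f'(\alpha)>0$.

\vspace*{0.6em}

\noindent
Keywords: traveling front, convolution model, bistable nonlinearity,
counter-propagation.

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
u_t=G[u]:=\mu*u-u+f(u),
\end{equation}
where $\mu$ is a Borel probability measure on $\R$ and
$(\mu*u)(x)=\int u(x-y)\,d\mu(y)$. Throughout, $f$ is locally Lipschitz
and there is $\alpha\in(0,1)$ such that
\[f(0)=f(\alpha)=f(1)=0,\qquad f<0\ \text{ on }(0,\alpha),\qquad
f>0\ \text{ on }(\alpha,1).\]
As in Yagisita [9], we regard \eqref{eq} as an ordinary differential
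equation in $L^\infty(\R)$, so a solution is a $C^1$ curve in that space.
We prove the following.

\begin{theorem}\label{main}
For every such $\mu$ and $f$, equation \eqref{eq} has a solution
$u(t,x)=\phi(x+ct)$, where $c\in\R$ and $\phi$ is nondecreasing with
$\phi(-\infty)=0$ and $\phi(+\infty)=1$.
\end{theorem}

This contains the main result of [9] (Theorem 1 there), which assumes in
addition that $f\in C^1$ and $f'(\alpha)>0$. As in [9], the measure may
be asymmetric or singular and need not have any moment, so lattice
equations are included. An example outside the scope of [9] is
$f(u)=u(1-u)(u-\alpha)^3$ with $\mu$ the Cauchy distribution.

For measures with a sufficiently regular density, fronts were constructed
by Bates, Fife, Ren and Wang [1], Chen [2] and Coville [4]. Coutinho and
Fernandez [3] treated discrete-time bistable maps coupled by convolution.
The proof for general $\mu$ in [9] has three parts. First, fronts of an
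abstract monotone map are obtained by perturbing the map with a dilation.
Second, these are transferred to a semiflow by letting the time step tend
to zero, with the help of the monostable theory of [11]. Both parts
require \emph{counter-propagation}: the speed of a wave from $0$ to
$\alpha$ must be less than that of a wave from $\alpha$ to $1$. Conditions
of this kind go back to Fife and McLeod [6] and to Remark 5.2 (4) of [2].
The third part verifies this condition by linearizing at $\alpha$ and
using Weinberger's spreading speed estimates [7, 10]; this is where
$f'(\alpha)>0$ is used. Fang and Zhao [5] extended the abstract theory to
a wide class of semiflows, keeping counter-propagation as a hypothesis.

We take two ideas from [9]: breaking translation invariance by a dilation,
and passing to the limit at two levels, one on each side of $\alpha$.
We also use the standard device of writing a profile equation as a fixed
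point problem for a monotone integral operator (see, e.g., [8]). The
simplification comes from two changes. First, we put the dilation directly
into the profile equation. Then no semiflow, time discretization or
monostable existence theorem is needed, and step functions serve as
barriers. Second, we obtain counter-propagation from the exact identity
\eqref{gap} below, which replaces the linearization and the spreading
speed theory. When $\mu$ has a first moment, that identity follows from
the classical formula for the speed, obtained by integrating the profile
equation. The point here is to prove it for arbitrary $\mu$. We know of
no earlier use of it in this generality, although convolutions of
monotone functions are also central to [3], whose proofs we have not
compared with ours.

Section 2 states two propositions on monotone profiles, and Section 3
proves them. Section 4 deduces Theorem \ref{main}. No result from the
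references is used in the proofs.

\section{Two propositions on monotone profiles}

Let $\M$ be the set of all nondecreasing functions $\R\to[0,1]$. For
$u\in\M$, the distributional derivative $u'$ is a nonnegative measure of
mass $u(+\infty)-u(-\infty)$. We call $\phi\in\M$ a \emph{wave of speed
$c$} if
\begin{equation}\label{wave}
c\,\phi'=G[\phi]
\end{equation}
in the sense of distributions, and we say that it goes from
$\phi(-\infty)$ to $\phi(+\infty)$.

The map $G$ commutes with translations. By dominated convergence,
\begin{equation}\label{cont}
\begin{gathered}
\text{if $u_k\in\M$ and $u_k\to u$ pointwise,}\\
\text{then $G[u_k]\to G[u]$ pointwise and boundedly.}
\end{gathered}
\end{equation}
Helly's selection theorem states that every sequence in $\M$ has a
subsequence that converges at every point to an element of $\M$.

Fix two levels $a\in(0,\alpha)$ and $b\in(\alpha,1)$. The first
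proposition solves \eqref{wave} with the unknown constant $c$ replaced by
the slowly varying function $-x/n$.

\begin{proposition}\label{approx}
There is $R>0$ such that, for every integer $n\ge1$, some $\phi_n\in\M$
satisfies
\begin{equation}\label{slow}
-\frac xn\,\phi_n'=G[\phi_n]
\end{equation}
in the sense of distributions, with $\phi_n(-nR)\le a$ and
$\phi_n(nR)\ge b$.
\end{proposition}

The second proposition is the counter-propagation property. Here
$\delta_0$ is the unit mass at the origin.

\begin{proposition}\label{counter}
Let $\phi_-$ be a wave of speed $c_-$ from $0$ to $\alpha$, and let
$\phi_+$ be a wave of speed $c_+$ from $\alpha$ to $1$. Then
\begin{equation}\label{gap}
c_+-c_-=\frac1{1-\alpha}\int_\R|f(\phi_+)|\,dx
+\frac1\alpha\int_\R|f(\phi_-)|\,dx.
\end{equation}
If $\mu\ne\delta_0$, then $c_-<c_+$.
\end{proposition}

\section{Proof of the propositions}

\proofof{Proposition \ref{approx}}

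\step{1} Choose $K\ge1$ so that $r\mapsto(K-1)r+f(r)$ is nondecreasing on
$[0,1]$. For $u\in\M$, set
\[F[u]:=Ku+G[u],\qquad
T_n[u](x):=\int_0^\infty e^{-Ks}F[u](e^{s/n}x)\,ds.\]
The function $F[u]=\mu*u+(K-1)u+f(u)$ is nondecreasing with values in
$[0,K]$, and $F$ preserves order. Hence $T_n$ maps $\M$ into $\M$ and
preserves order. By \eqref{cont} and dominated convergence, $T_n$ also
preserves pointwise limits of sequences.

A fixed point $u$ of $T_n$ solves \eqref{slow}. Indeed, $u=T_n[u]$ gives
\[u(e^{t/n}x)=e^{Kt}\int_t^\infty e^{-Ks}F[u](e^{s/n}x)\,ds
\qquad(t\in\R).\]
Integrate against a test function of $x$ and differentiate at $t=0$. (The
dilations can be moved onto the test function, so this is legitimate.)
The result is $\frac xn u'=Ku-F[u]=-G[u]$.

\step{2} Let $\underline\psi:=b\,\mathbf 1_{[0,\infty)}$ and
$\overline\psi:=a+(1-a)\mathbf 1_{(0,\infty)}$. We have
\[F[\underline\psi](+\infty)=Kb+f(b)>Kb,\qquad
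F[\overline\psi](-\infty)=Ka+f(a)<Ka.\]
By dominated convergence, we can therefore fix $R>0$ so large that
\begin{equation}\label{R}
\int_0^\infty e^{-Ks}F[\underline\psi](Rs)\,ds\ge b,\qquad
\int_0^\infty e^{-Ks}F[\overline\psi](-Rs)\,ds\le a.
\end{equation}
Let $\mathcal S_n:=\{u\in\M:\ u(-nR)\le a,\ u(nR)\ge b\}$. Every
$u\in\mathcal S_n$ satisfies
\[\underline\psi(\cdot-nR)\le u\le\overline\psi(\cdot+nR).\]
Since $e^{s/n}nR\ge nR+Rs$, it follows that for $s\ge0$
\[F[u](e^{s/n}nR)\ge F[\underline\psi](Rs),\qquad
F[u](-e^{s/n}nR)\le F[\overline\psi](-Rs).\]
So \eqref{R} shows that $T_n$ maps $\mathcal S_n$ into itself.

The function $u_0:=\underline\psi(\cdot-nR)$ is the least element of
$\mathcal S_n$, so $u_0\le T_n[u_0]$. The iterates of $u_0$ under $T_n$
therefore increase pointwise to a limit $\phi_n\in\mathcal S_n$. By
Step 1, $\phi_n$ is a fixed point of $T_n$ and solves \eqref{slow}.
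\qed

\proofof{Proposition \ref{counter}}

\step{1} Put $m_\pm:=\phi_\pm'$. The measure $m_-$ has mass $\alpha$, and
$m_+$ has mass $1-\alpha$. The functions $m_-*(\phi_+-\alpha)$ and
$m_+*\phi_-$ are both equal almost everywhere to
$x\mapsto(m_-*m_+)((-\infty,x])$. Hence $m_-*\phi_+$ and $m_+*\phi_-$
differ by a constant. The operator $u\mapsto\mu*u-u$ annihilates
constants, and by Fubini's theorem it commutes with convolution by
$m_\pm$. Thus, almost everywhere,
\[m_-*(\mu*\phi_+-\phi_+)=m_+*(\mu*\phi_--\phi_-).\]
Now convolve the equation $c_+m_+=G[\phi_+]$ with $m_-$, convolve the
equation $c_-m_-=G[\phi_-]$ with $m_+$, and subtract. The terms just
displayed cancel. Since $f(\phi_-)\le0\le f(\phi_+)$, what remains is the
equality of measures
\[(c_+-c_-)\,m_-*m_+=\bigl(m_-*|f(\phi_+)|+m_+*|f(\phi_-)|\bigr)\,dx.\]
Taking total masses and dividing by $\alpha(1-\alpha)$ gives \eqref{gap}.

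\step{2} Suppose that $c_+\le c_-$. Then \eqref{gap} forces
$f(\phi_+)=0$ almost everywhere. After a translation,
$\phi_+=\alpha+(1-\alpha)H$ almost everywhere, where
$H:=\mathbf 1_{[0,\infty)}$. Equation \eqref{wave} becomes
$c_+\delta_0=\mu*H-H$. The right side is a bounded function, so both
sides vanish. Since $\mu*H$ is the distribution function of $\mu$, we
conclude that $\mu=\delta_0$.
\qed

\section{Proof of Theorem \ref{main}}

If $\mu=\delta_0$, take $c=0$ and $\phi=H$. From now on, assume that
$\mu\ne\delta_0$.

\step{1} We construct two waves with ordered speeds. With $R$ and
$\phi_n$ from Proposition \ref{approx}, define
\[x_n^-:=\inf\{x\ge-nR:\phi_n(x)\ge a\},\qquad
x_n^+:=\inf\{x\ge-nR:\phi_n(x)\ge b\}.\]
Then $-nR\le x_n^-\le x_n^+\le nR$. By Helly's theorem, along a
subsequence,
\[\phi_n(\cdot+x_n^\pm)\to\phi_\pm\in\M\ \text{ pointwise},\qquad
-x_n^\pm/n\to c_\pm\in[-R,R].\]
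By construction,
\begin{equation}\label{order}
c_+\le c_-,
\end{equation}
\begin{equation}\label{levels}
\phi_-(-\infty)\le a\le\phi_-(+\infty),\qquad
\phi_+(-\infty)\le b\le\phi_+(+\infty).
\end{equation}
For $\zeta\in C_c^\infty(\R)$, the translated equation \eqref{slow} reads
\[\int_\R\phi_n(x+x_n^\pm)\Bigl(\frac{x+x_n^\pm}{n}\,\zeta(x)\Bigr)'dx
=\int_\R G[\phi_n(\cdot+x_n^\pm)]\,\zeta\,dx.\]
By \eqref{cont}, the limit of this equality is
$-c_\pm\int\phi_\pm\zeta'\,dx=\int G[\phi_\pm]\,\zeta\,dx$. So $\phi_\pm$
is a wave of speed $c_\pm$.

\step{2} We show that one of these waves goes from $0$ to $1$. If $\phi$
is any wave, its translates $\phi(\cdot\pm k)$ solve \eqref{wave} and
converge pointwise to the constants $\phi(\pm\infty)$ as $k\to\infty$.
By \eqref{cont} these constants solve \eqref{wave} too, so they are zeros
of $f$. Hence \eqref{levels} gives
\[\phi_-(-\infty)=0,\quad\phi_-(+\infty)\in\{\alpha,1\},\qquad
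\phi_+(-\infty)\in\{0,\alpha\},\quad\phi_+(+\infty)=1.\]
If $\phi_-(+\infty)=\phi_+(-\infty)=\alpha$, then Proposition
\ref{counter} gives $c_-<c_+$, contrary to \eqref{order}. So $\phi_-$ or
$\phi_+$ goes from $0$ to $1$. Call this wave $\phi$ and its speed $c$.

\step{3} It remains to check that $\phi(x+ct)$ solves \eqref{eq} in
$L^\infty(\R)$. If $c=0$, then $G[\phi]=0$ almost everywhere, so $\phi$
is a stationary solution. If $c\ne0$, then $\phi'=G[\phi]/c$ is bounded,
so the monotone function $\phi$ is Lipschitz. Then $G[\phi]$ is Lipschitz
as well, so $\phi$ is $C^1$ with a Lipschitz derivative. Therefore
$t\mapsto\phi(\cdot+ct)$ is $C^1$ for the supremum norm, with derivative
$c\phi'(\cdot+ct)=G[\phi(\cdot+ct)]$.
\qed

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a
convolution model for phase transitions, {\it Arch. Rational Mech. Anal.},
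138 (1997), 105--136.

\item X. Chen, Existence, uniqueness, and asymptotic stability of traveling
waves in nonlocal evolution equations, {\it Adv. Differential Equations},
2 (1997), 125--160.

\item R. Coutinho and B. Fernandez, Fronts in extended systems of bistable
maps coupled via convolutions, {\it Nonlinearity}, 17 (2004), 23--47.

\item J. Coville, Travelling fronts in asymmetric nonlocal reaction
diffusion equations: the bistable and ignition cases, preprint,
hal-00696208.

\item J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone
semiflows with applications, {\it J. Eur. Math. Soc.}, 17 (2015),
2243--2288.

\item P. C. Fife and J. B. McLeod, A phase plane discussion of convergence
to travelling fronts for nonlinear diffusion, {\it Arch. Rational Mech.
Anal.}, 75 (1981), 281--314.

\item H. F. Weinberger, Long-time behavior of a class of biological models,
{\it SIAM J. Math. Anal.}, 13 (1982), 353--396.

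\item J. Wu and X. Zou, Traveling wave fronts of reaction-diffusion systems
with delay, {\it J. Dynam. Differential Equations}, 13 (2001), 651--687.

\item H. Yagisita, Existence of traveling wave solutions for a nonlocal
bistable equation: an abstract approach, {\it Publ. Res. Inst. Math. Sci.},
45 (2009), 955--979.

\item H. Yagisita, Existence and nonexistence of traveling waves for a
nonlocal monostable equation, arXiv:0810.3317.

\item H. Yagisita, Existence of traveling waves for a nonlocal monostable
equation: an abstract approach, arXiv:0807.3612.

\end{enumerate}

\end{document}
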